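\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\ddb}{i\partial\bar{\partial}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}
\setlist{leftmargin=*}
\numberwithin{equation}{section}

\begin{document}

\title[The start of the Aubin path by compact approximation]{The start of the Aubin path for shrinking K\"ahler-Ricci solitons by compact approximation}
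\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a toric blowup of $\C\times D$ of the kind studied by Cifarelli, Conlon, and Deruelle, with $D$ a toric K\"ahler-Einstein Fano manifold. We give a short proof of their theorem that the Aubin path for shrinking K\"ahler-Ricci solitons on $M$ can be solved at its initial parameter, with the same asymptotics. The solution is a limit of solutions on a compactification of $M$, controlled by one a priori estimate that uses no symmetry. We also remove their closedness assumption on the flow-lines and correct their description of the end of $M$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
A \emph{shrinking K\"ahler-Ricci soliton} on a complex manifold $(M,\,J)$ consists of a complete K\"ahler form $\omega$ and a complete real holomorphic vector field $X$ with
$$\rho_{\omega}+\tfrac{1}{2}\Lie_{X}\omega=\omega,$$
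where $\rho_{\omega}$ is the Ricci form. It is \emph{gradient} if $X$ is the gradient of a function. When $M$ is toric, the soliton is \emph{toric} if the real torus preserves $\omega$ and has $JX$ in its Lie algebra. Shrinking gradient solitons model Type I singularities of the K\"ahler-Ricci flow, and this is how the soliton on the one-point blowup of $\C\times\PP^{1}$ was found \cite{BCCD}.

With a direct construction in mind, Cifarelli, Conlon, and Deruelle \cite{CCD22} introduced an Aubin continuity path on certain toric blowups of $\C\times D$ and solved the equation at which the path starts. That equation is a non-compact version of one solved by Zhu \cite{Zhu}. The new difficulty is that its drift term $X$ is unbounded. The purpose of this article is to give a simpler proof of their result, based on an estimate in which the length of $X$ at infinity never appears.

\subsection{Main result}
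Let $n\geq2$ and let $D^{n-1}$ be a toric Fano manifold with a torus-invariant K\"ahler form $\omega_{D}$ satisfying $\rho_{\omega_{D}}=\omega_{D}$. Put $D_{x}:=\{x\}\times D\subset\PP^{1}\times D$. Let $\pi:\overline{M}\to\PP^{1}\times D$ be a torus-equivariant, possibly iterated, blowup along smooth invariant subvarieties over $D_{0}$, and suppose that $\overline{M}$ is Fano. Set
$$M:=\overline{M}\setminus\pi^{-1}(D_{\infty}),\qquad\widehat{M}:=\C\times D,$$
and use $\pi$ to identify $M\setminus\pi^{-1}(D_{0})$ with $\C^{*}\times D$. We write $T$ for the real $n$-torus and $\mathfrak{t}$ for its Lie algebra. On the dense orbit $(\C^{*})^{n}$ we use coordinates $z_{j}=e^{\xi_{j}/2+i\theta_{j}}$, where $z_{1}=z$ is the coordinate on $\C$. If $v_{k}$ are the primitive generators of the rays of the fan of $M$, then the anticanonical polyhedron and the weighted volume functional are
$$P:=\{x\in\R^{n}\,|\,\langle v_{k},\,x\rangle\geq-1\textrm{ for all $k$}\},\qquad\mathcal{F}(b):=\int_{P}e^{-\langle b,\,x\rangle}\,dx.$$
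Finally, $\Delta_{\omega}:=\tr_{\omega}\ddb$, and $\lambda^{D}$ is the first non-zero eigenvalue of the Riemannian Laplacian $-\Delta_{D}=-2\Delta_{\omega_{D}}$.

\begin{mtheorem}[{cf.~\cite[Theorem A]{CCD22}}]\label{main}
In the above setting, the following hold.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $\mathcal{F}$ is finite exactly on $\{b_{1}>0\}$ and has a unique critical point $b$ there. The complete real holomorphic vector field $X$ given by $JX=\sum_{j}b_{j}\partial_{\theta_{j}}\in\mathfrak{t}$ is the soliton vector field of every complete toric shrinking gradient K\"ahler-Ricci soliton on $M$.
\end{enumerate}
Set $\lambda:=1/b_{1}$, $a:=\lambda(b_{2},\ldots,b_{n})$, $\omega_{C}:=\frac{i}{2}\partial\bar{\partial}|z|^{2\lambda}$, $\widehat{\omega}:=\omega_{C}+\omega_{D}$, and
$$\nu(z,\,p):=\left(z,\,(z^{-a_{1}},\ldots,z^{-a_{n-1}})\cdot p\right)\in\widehat{M}\qquad\textrm{for $(z,\,p)\in\C^{*}\times D\subset M$}.$$
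The branches of $\nu$ differ by elements of $T$, so that $\nu^{*}\widehat{\omega}$ is well-defined.
\begin{enumerate}[label=\textnormal{(\roman*)},start=2]
\item $d\nu(X)=\frac{2}{\lambda}\operatorname{Re}(z\partial_{z})$, and $M$ carries a complete $T$-invariant K\"ahler form $\omega$ equal to $\nu^{*}\widehat{\omega}$ outside a compact set. If $a\in\Z^{n-1}$, then $\nu$ is a holomorphic isometry $(M\setminus K,\,\omega)\to(\widehat{M}\setminus\widehat{K},\,\widehat{\omega})$ for some compact sets $K$ and $\widehat{K}$.
\item There is a unique $T$-invariant $f\in C^{\infty}(M)$ with $-\omega\lrcorner JX=df$ such that, outside a compact set, $f=\nu^{*}\big(\frac{|z|^{2\lambda}}{2}-1\big)$ and $\Delta_{\omega}f+f-\frac{X}{2}\cdot f=0$.
\item There is a unique $F\in C^{\infty}(M)$, constant outside a compact set, with
$$\rho_{\omega}+\tfrac{1}{2}\Lie_{X}\omega-\omega=\ddb F,\qquad\int_{M}(e^{F}-1)e^{-f}\omega^{n}=0.$$
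For any $T$-invariant shrinking K\"ahler-Ricci soliton of the form $\omega+\ddb\varphi$, the potential $\varphi\in C^{\infty}(M)$ can be normalised so that
\begin{equation}\label{soliton}
(\omega+\ddb\varphi)^{n}=e^{F+\frac{X}{2}\cdot\varphi-\varphi}\omega^{n}.
\end{equation}
\item There is a $T$-invariant $\psi\in C^{\infty}(M)$ with $\omega+\ddb\psi>0$, $\int_{M}\psi\,e^{-f}\omega^{n}=0$, and
\begin{equation}\label{start}
(\omega+\ddb\psi)^{n}=e^{F+\frac{X}{2}\cdot\psi}\omega^{n}.
\end{equation}
Outside a compact set, $\psi=c_{1}\log f+c_{2}+\vartheta$, where $c_{1},\,c_{2}\in\R$ and $\vartheta\in C^{\infty}(M)$ satisfies
$$|\nabla^{i}\Lie_{X}^{(j)}\vartheta|_{\omega}=O(f^{-\frac{\beta}{2}})\qquad\textrm{for all $i,\,j\geq0$ and all $\beta\in(0,\,\lambda^{D})$}.$$
Here $\nabla$ is the Levi-Civita connection of $\omega$ and $\Lie_{X}^{(j)}$ is the $j$-th iterate of $\Lie_{X}$.
\end{enumerate}
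\end{mtheorem}

The Aubin path is obtained by replacing the term $-\varphi$ in \eqref{soliton} with $-t\varphi$, so \eqref{start} is the case $t=0$.

Our statement differs from that of \cite{CCD22} in one respect. There, parts (ii)--(v) are stated under the assumption that the flow-lines of $JX$ are closed, which means that $a\in\mathbb{Q}^{n-1}$, and the isometry in (ii) is asserted to be single-valued. We show in Remark \ref{twist} that such an isometry can only exist if $a\in\Z^{n-1}$, that is, if the flow-lines close up after one turn around the origin of $\C$. This fails for the one-point blowup of $\C\times\PP^{1}$. Thus Theorem \ref{main} gives the original statement in every case in which it is true as written. In all other cases, including that of irrational $a$, it gives the same conclusions with $\nu$ defined up to the action of $T$.

The substance of the theorem is part (v). The proof in \cite{CCD22}, the only one that we know of, runs a continuity method on $M$ itself. Openness rests on a linear theory in weighted H\"older spaces. Closedness uses a weighted Poincar\'e inequality, the Aubin-Tian-Zhu functionals, the Legendre transform, separate bounds on $X\cdot\psi$, a third order estimate, and a series of weighted estimates. The asymptotically conical analogue was proved in the toric case by Babu, Conlon, and Deruelle \cite{BCD}, and toricity was removed from that result in \cite[Proposition 10.1]{CCD26} by the Alexandrov-Bakelman-Pucci method. We need none of these tools. Our argument has three parts.
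\begin{itemize}
\item \emph{The second order estimate comes first.} We treat $X\cdot\psi$ as one treats the time derivative along the K\"ahler-Ricci flow (see for example \cite{SW}), so that no prior bound on it is needed. The $C^{0}$-estimate then follows from the weak Harnack inequality. The idea of deducing a $C^{0}$-estimate from a second order estimate of this shape comes from Weinkove's work on the $J$-flow \cite{Wei}.
\item \emph{The equation is only ever solved on a compact manifold.} Our estimate does not depend on the diameter, so we can close off the end of $M$ further and further out and pass to a limit. Growing K\"ahler classes on $\overline{M}$ are also used by F.~Wang and Zhu \cite{WZ26}, who obtain the toric shrinking solitons themselves as limits of singular solitons; see also the work of Collins, Huang, Tong, and Xu discussed in \cite{CCD26, WZ26}. Those results concern the soliton equation rather than \eqref{start} and are not used here.
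\item \emph{Decay is proved once, for the final solution.} On the end, \eqref{start} is Cao's flow \cite{Cao} on $D$ up to an exponentially small error, with $\log(f+1)$ as time. An energy argument in the style of \cite{Cao} gives the full range of rates $\beta$.
\end{itemize}
From \cite{CCD22} we keep four ideas: absorbing the logarithmic term into the background metric, the choice of continuity path, localising the extrema of the solution, and using the flow of $X$ to make the equation parabolic. Part (i) is due to Cifarelli \cite{Cif}, following \cite{WZ04} in the compact case. We include a proof for completeness.

\subsection{Outline of paper}
Section \ref{sec-prelim} contains a lemma on moment maps and the classical estimates that we quote. Parts (i)--(iv) of Theorem \ref{main} are proved in Section \ref{sec-setup}. The key a priori estimate, Proposition \ref{key}, is proved in Section \ref{sec-compact}. In Section \ref{sec-v} we deduce part (v) from it.

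\section{Preliminaries}\label{sec-prelim}

\subsection{Toric potentials}
We identify $T$-invariant functions on the dense orbit with functions of $\xi=(\xi_{1},\,\xi')\in\R\times\R^{n-1}$. For such a function $\phi$, let $\nabla\phi$ and $(\phi_{jk})$ denote the Euclidean gradient and Hessian. With $d\xi\,d\theta:=\prod_{j}d\xi_{j}\wedge d\theta_{j}$, we have
\begin{equation}\label{toric}
\ddb\phi=\sum_{j}d(\partial_{\xi_{j}}\phi)\wedge d\theta_{j},\qquad(\ddb\phi)^{n}=n!\det(\phi_{jk})\,d\xi\,d\theta.
\end{equation}

\begin{definition}
A function $\phi(\xi)$ is \emph{admissible} on a $T$-invariant open set $U\subseteq\overline{M}$ if $e^{-\phi}d\xi\,d\theta$ extends to a smooth positive volume form on $U$ whose Ricci form, still denoted by $\ddb\phi$, is positive.
\end{definition}

The difference of two admissible functions extends smoothly to $U$.

\begin{lemma}\label{moment}
Let $\phi$ be admissible on $M$. Then $\nabla\phi$ extends to a smooth moment map $M\to\R^{n}$ for $\ddb\phi$. If this map is proper, then $\nabla\phi:\R^{n}\to\operatorname{int}P$ is a diffeomorphism. In particular,
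$$\int_{M}e^{-\langle b,\,\nabla\phi\rangle}(\ddb\phi)^{n}=n!\,(2\pi)^{n}\mathcal{F}(b)\qquad\textrm{for all $b\in\R^{n}$}.$$
\end{lemma}

\begin{proof}
The manifold $M$ is covered by toric charts $\C^{n}$. In such a chart, let $w_{k}$ be the coordinate corresponding to the ray $v_{k}$, so that differentiation along $v_{k}$ is $\operatorname{Re}(w_{k}\partial_{w_{k}})$. By admissibility, $\phi+\sum_{k}\log|w_{k}|^{2}$ is smooth. Hence $\langle v_{k},\,\nabla\phi\rangle$ is smooth and equals $-1$ on $\{w_{k}=0\}$. So $\nabla\phi$ extends smoothly, and it is a moment map by \eqref{toric}.

Since $(\phi_{jk})>0$, the function $\langle v_{k},\,\nabla\phi\rangle$ is strictly increasing in $|w_{k}|$ on the dense orbit, hence is greater than $-1$ there. Thus $\nabla\phi$ is an injective local diffeomorphism of $\R^{n}$ into $\operatorname{int}P$, and the complement of the dense orbit is sent to $\partial P$. If the moment map is proper, then its image is closed. In that case $\nabla\phi(\R^{n})$ is open and closed in $\operatorname{int}P$, hence equal to it. The integral formula follows from \eqref{toric}.
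\end{proof}

\subsection{Classical estimates}
Apart from the maximum principle, Schauder theory, and interpolation inequalities, we quote the following four results.
\begin{enumerate}[label=(\Alph*)]
\item \cite[Theorems 1.1 and 1.2]{CZ} On a complete non-compact shrinking gradient Ricci soliton, the potential $f$ grows quadratically in the distance and the volume of balls grows at most polynomially. In particular, $f$ is proper and $e^{-f}$ is integrable.
\item (The Aubin-Yau inequality; see \cite{Yau} and \cite[Chapter 3]{Sze}.) Any two K\"ahler forms $\omega,\,\sigma$ satisfy
$$\Delta_{\sigma}\log\tr_{\omega}\sigma\geq\frac{\Delta_{\omega}\log(\sigma^{n}/\omega^{n})}{\tr_{\omega}\sigma}-C\tr_{\sigma}\omega,$$
where $C$ depends only on $n$ and a bound on the curvature of $\omega$.
\item (The weak Harnack inequality \cite[Theorem 8.18]{GT}.) Let $W$ be a compact subset of a K\"ahler manifold $(U,\,\omega)$. There are $r_{0},\,C_{0}>0$ such that for all $x\in W$, $r\leq r_{0}$, $k\geq0$, and all smooth $v\geq0$ on $U$ with $\Delta_{\omega}v\leq k$,
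$$\fint_{B_{2r}(x)}v\leq C_{0}\Big(\inf_{B_{r}(x)}v+kr^{2}\Big).$$
\item (The parabolic Evans-Krylov theorem \cite{Kry, LW}.) Let $\mathcal{B}$ be a concave uniformly elliptic function of real symmetric matrices, let $B$ be a Euclidean ball, and let $w$ be a smooth solution of $\partial_{s}w=\mathcal{B}(\operatorname{Hess}w)+h$ on $B\times[-1,\,0]$. Then for some $\alpha\in(0,\,1)$, the $C^{2+\alpha,\,1+\alpha/2}$-norm of $w$ on $\frac{3}{4}B\times[-\frac{3}{4},\,0]$ is bounded in terms of $\mathcal{B}$, $B$, $\sup|w|$, and $\|h\|_{C^{2}}$.
\end{enumerate}

We use (D) in the following form. The reduction to a real equation is an idea of Y.~Wang \cite{YW}.

\begin{lemma}\label{regularity}
Let $B\subset\C^{n}$ be a ball and let $v,\,\kappa,\,H$ be smooth functions on $B\times[-1,\,0]$ with
$$\partial_{s}v=\log\frac{(\ddb(\kappa+v))^{n}}{(\ddb\kappa)^{n}}-H.$$
Suppose that $|v|\leq\Lambda$ and that the complex Hessians of $\kappa$ and $\kappa+v$ have eigenvalues in $[\Lambda^{-1},\,\Lambda]$. Then every space-time derivative of $v$ is bounded on $\frac{1}{2}B\times[-\frac{1}{2},\,0]$ in terms of $B$, $\Lambda$, and the $C^{k}$-norms of $\kappa$ and $H$.
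\end{lemma}

\begin{proof}
The function $w:=\kappa+v$ solves $\partial_{s}w=\log\det(w_{j\bar{k}})+h$, where $h:=\partial_{s}\kappa-\log\det(\kappa_{j\bar{k}})-H$. By concavity of $\log\det$,
$$\log\det(w_{j\bar{k}})=\min_{E}\left\{\tr\left(E^{-1}(w_{j\bar{k}})\right)+\log\det E-n\right\},$$
where $E$ ranges over the hermitian matrices with eigenvalues in $[\Lambda^{-1},\,\Lambda]$. The right-hand side is a concave uniformly elliptic function of the real Hessian of $w$, so (D) applies. Differentiating the equation and using the Schauder estimates gives the higher derivatives.
\end{proof}

\section{Proof of Theorem \ref{main}(i)--(iv): The vector field, the metric, and the equation}\label{sec-setup}

\subsection{The soliton vector field}

\begin{proof}[Proof of Theorem \ref{main}(i)]
The first entry of $v_{k}$ is the order of vanishing of $z$ along the corresponding divisor. So the $v_{k}$ consist of the vectors $(0,\,v')$, with $v'$ a generator of the fan of $D$, together with vectors with positive first entry, one of which is $(1,\,0)$. Writing $P_{D}$ for the anticanonical polytope of $D$, we obtain
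$$[A,\,\infty)\times P_{D}\subseteq P\subseteq[-1,\,\infty)\times P_{D}\qquad\textrm{for large $A$}.$$
Thus $\mathcal{F}$ is finite exactly on $\{b_{1}>0\}$, where it is smooth and strictly convex. It tends to $+\infty$ at the boundary of this half-space by Fatou's lemma, and as $|b|\to\infty$ because $0\in\operatorname{int}P$. It therefore has a unique critical point $b$.

Consider a complete toric shrinking gradient soliton with K\"ahler form $\tilde{\omega}$, potential $\tilde{f}$, and vector field $\tilde{X}$, where $J\tilde{X}=\sum_{j}\tilde{b}_{j}\partial_{\theta_{j}}$. The function $\tilde{f}$ is $T$-invariant because $d\tilde{f}$ is and $T$ is compact. Define $\phi$ by $e^{-\tilde{f}}\tilde{\omega}^{n}=e^{-\phi}d\xi\,d\theta$. The soliton equation says that $\ddb\phi=\tilde{\omega}$. Hence $\phi$ is admissible, and $\tilde{f}-\langle\tilde{b},\,\nabla\phi\rangle$ is constant. By (A), the moment map $\nabla\phi$ is proper, and Lemma \ref{moment} gives $\mathcal{F}(\tilde{b})<\infty$. So $\tilde{b}_{1}>0$. The substitution $x=\nabla\phi(\xi)$ now shows that $e^{-\phi}\in W^{1,\,1}(\R^{n})$ and that
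$$\int_{P}x\,e^{-\langle\tilde{b},\,x\rangle}\,dx=\operatorname{const}\cdot\int_{\R^{n}}\nabla(e^{-\phi})\,d\xi=0.$$
Thus $\tilde{b}$ is a critical point of $\mathcal{F}$, so $\tilde{b}=b$.
\end{proof}

\subsection{The background metric}
From now on we write
$$Y:=\frac{X}{2}=\sum_{j}b_{j}\partial_{\xi_{j}},\qquad\tau:=\lambda\xi_{1}-\log2.$$
Then $e^{\tau}=\frac{1}{2}|z|^{2\lambda}$, $\omega_{C}=\ddb e^{\tau}$, and
\begin{equation}\label{Y}
Y\tau=1,\qquad Y(\xi'-a\xi_{1})=0.
\end{equation}
We regard $\tau$ as a map $\overline{M}\to[-\infty,\,\infty]$. The sets $M_{R}:=\{\tau\leq R\}$ are compact and connected, and they exhaust $M$.

Define $\phi_{D}(\xi')$ by $\omega_{D}^{n-1}=(n-1)!\,e^{-\phi_{D}}d\xi'd\theta'$. The Einstein condition gives
\begin{equation}\label{KE}
\omega_{D}=\ddb\phi_{D},\qquad\det((\phi_{D})_{jk})=e^{-\phi_{D}}.
\end{equation}
As in Lemma \ref{moment}, $\nabla\phi_{D}$ extends smoothly to $D$, hence is bounded. Put
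$$h:=\phi_{D}(\xi'-a\xi_{1})-\phi_{D}(\xi').$$
This function is smooth on $\C^{*}\times D$, because $e^{-h}$ is the ratio of the volume forms induced on the fibres $D_{z}$ by $\nu^{*}\omega_{D}$ and $\omega_{D}$. It satisfies $|h|\leq C|\xi_{1}|$ and $\nu^{*}\omega_{D}=\omega_{D}+\ddb h$. It follows that
$$\widehat{\phi}:=e^{\tau}-\tau+\phi_{D}(\xi'-a\xi_{1})$$
is admissible on $\C^{*}\times D$. By \eqref{Y} and \eqref{KE},
\begin{equation}\label{model}
\ddb\widehat{\phi}=\nu^{*}\widehat{\omega},\qquad Y\widehat{\phi}=e^{\tau}-1,\qquad\det(\widehat{\phi}_{jk})=\lambda^{2}e^{1+Y\widehat{\phi}-\widehat{\phi}}.
\end{equation}
We extend this potential to $M$ by taking a regularised maximum.

\begin{lemma}\label{glue}
For every $c\in\R$, there is an admissible function $\phi_{c}$ on $M$ that equals $\widehat{\phi}-c\tau$ for large $\tau$.
\end{lemma}

\begin{proof}
As $\overline{M}$ is Fano, averaging over $T$ yields an admissible function $\overline{\phi}$ on $\overline{M}$. The volume form $e^{-\xi_{1}-\phi_{D}(\xi')}d\xi\,d\theta$ is smooth and positive along $D_{\infty}$, so $\overline{\phi}=\xi_{1}+\phi_{D}(\xi')+O(1)$ on $\{\tau\geq0\}$. Therefore the smooth function $q:=\widehat{\phi}-c\tau-\overline{\phi}$ on $\C^{*}\times D$ equals $e^{\tau}+O(\tau)$ as $\tau\to\infty$.

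Fix $A>\max_{\{\tau=0\}}q$. Choose a smooth convex function $\chi$ that is constant on $(-\infty,\,A]$ and has $\chi(t)=t$ for $t\geq A+1$. Set $\phi_{c}:=\overline{\phi}+\chi(q)$ on $\{\tau\geq0\}$ and $\phi_{c}:=\overline{\phi}+\chi(A)$ on $\{\tau\leq0\}$. Then $\phi_{c}-\overline{\phi}$ is smooth on $M$, and $\phi_{c}=\widehat{\phi}-c\tau$ for large $\tau$. Since $0\leq\chi'\leq1$, on $\{\tau\geq0\}$ we have
\[\ddb\phi_{c}=(1-\chi'(q))\,\ddb\overline{\phi}+\chi'(q)\,\nu^{*}\widehat{\omega}+\chi''(q)\,i\partial q\wedge\bar{\partial}q>0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii) and (iii)]
Set $\omega:=\ddb\phi_{0}$ and $f:=Y\phi_{0}=\langle b,\,\nabla\phi_{0}\rangle$. By Lemma \ref{moment}, $f$ is smooth and $-\omega\lrcorner JX=df$. This equation determines $f$ up to a constant. For large $\tau$, \eqref{model} gives $\omega=\nu^{*}\widehat{\omega}$ and $f=e^{\tau}-1$, so that $\Delta_{\omega}f=1=Yf-f$ there. The metric is complete because the proper function $e^{\tau/2}$ has bounded gradient at infinity. By \eqref{Y}, $d\nu(X)=2b_{1}\partial_{\xi_{1}}=\frac{2}{\lambda}\operatorname{Re}(z\partial_{z})$. Finally, if $a\in\Z^{n-1}$, then $\nu$ is an automorphism of $\C^{*}\times D$ preserving $z$.
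\end{proof}

\begin{remark}\label{twist}
Suppose that some biholomorphism $M\setminus K\to\widehat{M}\setminus\widehat{K}$ sends $X$ to a multiple of $\operatorname{Re}(z\partial_{z})$. Then all flow-lines of $JX$ on which $|z|$ is large have the same minimal period. The flow-line through $(z,\,p)$ has minimal period $2\pi/b_{1}$ if $p\in D$ is a fixed point of the torus. If $p$ lies in the dense orbit, it closes at that time only if $a\in\Z^{n-1}$. So the integrality condition in (ii) is necessary.

For the one-point blowup of $\C\times\PP^{1}$, we have $P=\{x_{1}\geq-1,\,|x_{2}|\leq1,\,x_{1}+x_{2}\geq-1\}$. This set is preserved by $(x_{1},\,x_{2})\mapsto(x_{1}+x_{2},\,-x_{2})$, so $b_{1}=2b_{2}$, as is also computed in \cite[Section 2.5.4]{CCD22}. Here the flow-lines are closed, but $a=\frac{1}{2}$.
\end{remark}

\subsection{The complex Monge-Amp\`ere equation}

\begin{proof}[Proof of Theorem \ref{main}(iv)]
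Define $F\in C^{\infty}(M)$ by $e^{F-f}\omega^{n}=Ce^{-\phi_{0}}d\xi\,d\theta$, with $C>0$ a constant. Taking Ricci forms and using $\Lie_{Y}\omega=\ddb f$, we find that $\ddb F=\rho_{\omega}+\Lie_{Y}\omega-\omega$. By \eqref{model}, $F$ is constant for large $\tau$. Since $\int_{M}e^{-f}\omega^{n}<\infty$ by Lemma \ref{moment}, we can choose $C$ so that $\int_{M}(e^{F}-1)e^{-f}\omega^{n}=0$. Uniqueness holds because a pluriharmonic function that is constant outside a compact set is constant.

Let $\omega_{\varphi}=\omega+\ddb\varphi$ be a $T$-invariant shrinking soliton. After averaging over $T$, we may assume that $\varphi$ and the soliton vector field are $T$-invariant. The vector field then lies in $\mathfrak{t}\oplus J\mathfrak{t}$, and we may discard its $\mathfrak{t}$-component, which is Killing. What remains is a gradient field by Lemma \ref{moment} applied to $\phi_{0}+\varphi$, so it equals $X$ by part (i). The soliton equation now reads
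$$\ddb\left(\log\frac{\omega_{\varphi}^{n}}{\omega^{n}}-Y\varphi+\varphi-F\right)=0.$$
A $T$-invariant pluriharmonic function is constant, by the mean value property on discs centred at the origin of a toric chart. Adding a constant to $\varphi$ therefore yields \eqref{soliton}.
\end{proof}

\section{A priori estimates on a compact manifold}\label{sec-compact}

In this section only, $(N,\,\omega)$ is any compact connected K\"ahler manifold of dimension $n$, $Y$ is any real holomorphic vector field on $N$, and $G\in C^{\infty}(N)$. We consider the equation
\begin{equation}\label{MA}
\sigma^{n}=e^{G+Yu}\omega^{n},\qquad\sigma:=\omega+\ddb u>0,\qquad\sup_{N}u=0.
\end{equation}

\subsection{The main estimate}

\begin{prop}\label{key}
Let $W\subseteq N$ be a non-empty compact connected set containing the support of $G$, let $U$ be an open neighbourhood of $W$, and suppose that
$$|\operatorname{Rm}(\omega)|_{\omega}+|\Lie_{Y}\omega|_{\omega}+|G|+|YG|+|\Delta_{\omega}G|\leq\Lambda\qquad\textrm{on $N$}.$$
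Then every smooth solution of \eqref{MA} satisfies
$$|u|\leq C\qquad\textrm{and}\qquad C^{-1}\omega\leq\sigma\leq C\omega\qquad\textrm{on $N$},$$
where $C$ depends only on $n$, $\Lambda$, and $(W,\,U,\,\omega|_{U})$.
\end{prop}

\begin{proof}
All constants below depend only on these data. Let $\mu_{1},\ldots,\mu_{n}$ be the eigenvalues of $\sigma$ with respect to $\omega$, let $L:=\Delta_{\sigma}-Y$, and let $\ell:=-\inf_{N}u$. The equation gives
\begin{equation}\label{Lu}
Yu=\sum_{j}\log\mu_{j}-G,\qquad Lu=\sum_{j}\left(1-\mu_{j}^{-1}-\log\mu_{j}\right)+G.
\end{equation}

\begin{claim}\label{second}
There are constants $A\geq1$ and $C$ such that both $Q=\log\tr_{\omega}\sigma$ and $Q=-Yu$ satisfy $Q\leq C+A(u+\ell)$ on $N$.
\end{claim}

\begin{proof}[Proof of Claim \ref{second}]
As $Y$ is real holomorphic, $\Lie_{Y}\sigma=\Lie_{Y}\omega+\ddb(Yu)$. Differentiating \eqref{MA} and $\tr_{\omega}\sigma$ along $Y$ therefore gives
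\begin{align*}
L(Yu)&=YG+\tr_{\omega}\Lie_{Y}\omega-\tr_{\sigma}\Lie_{Y}\omega,\\
Y(\tr_{\omega}\sigma)&=\Delta_{\omega}(Yu)-\langle\Lie_{Y}\omega,\,\sigma-\omega\rangle_{\omega}.
\end{align*}
By the second identity and (B),
$$L\log\tr_{\omega}\sigma\geq\frac{\Delta_{\omega}G+\langle\Lie_{Y}\omega,\,\sigma-\omega\rangle_{\omega}}{\tr_{\omega}\sigma}-C\tr_{\sigma}\omega.$$
Since $(\tr_{\omega}\sigma)^{-1}\leq\tr_{\sigma}\omega=\sum_{j}\mu_{j}^{-1}$, both choices of $Q$ satisfy $LQ\geq-C_{1}\big(1+\sum_{j}\mu_{j}^{-1}\big)$ for some $C_{1}>0$. With $A:=C_{1}+1$, it follows from \eqref{Lu} that
$$L(Q-Au)\geq\sum_{j}\left(\mu_{j}^{-1}+A\log\mu_{j}\right)-C.$$
At a maximum point of $Q-Au$, the left-hand side is non-positive. The function $\mu^{-1}+A\log\mu$ tends to $+\infty$ both as $\mu\to0$ and as $\mu\to\infty$. So at this point every $\mu_{j}$ lies in a fixed compact subinterval of $(0,\,\infty)$, and hence $Q\leq C$ there, by \eqref{Lu} in the case $Q=-Yu$. Thus $Q-Au\leq C+A\ell$ on $N$.
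\end{proof}

It now suffices to bound $\ell$. Indeed, the claim then bounds $\sum_{j}\mu_{j}$ from above and $\prod_{j}\mu_{j}=e^{G+Yu}$ from below, which gives both bounds on $\sigma$.

On $N\setminus W$, \eqref{Lu} shows that $Lu\leq0$ and $\Delta_{\omega}u-Yu=\sum_{j}(\mu_{j}-1-\log\mu_{j})\geq0$. If $u$ attains its maximum or minimum on a component of $N\setminus W$, then by the strong maximum principle it is constant on the closure of that component, and this closure meets $W$. Hence there are points $p,\,q\in W$ with $u(p)=-\ell$ and $u(q)=0$.

We apply (C) twice. First, the function $v:=1-e^{-A(u+\ell)}$ is non-negative and vanishes at $p$. By Claim \ref{second},
$$\Delta_{\omega}v\leq Ae^{-A(u+\ell)}\Delta_{\omega}u\leq Ae^{-A(u+\ell)}\tr_{\omega}\sigma\leq C.$$
So we can fix a uniform radius $r\leq r_{0}$ with $\fint_{B_{2r}(p)}v\leq\frac{1}{4}$. Then $v\leq\frac{1}{2}$ on at least half of $B_{2r}(p)$ by volume, and on that part $-u\geq\ell-1$. As $-u\geq0$ everywhere,
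\begin{equation}\label{half}
\fint_{B_{2r}(p)}(-u)\geq\frac{\ell-1}{2}.
\end{equation}

Second, $-u$ is non-negative, vanishes at $q$, and satisfies $\Delta_{\omega}(-u)\leq n$. As $W$ is compact and connected, there are points $q=x_{0},\,x_{1},\ldots,x_{m}=p$ in $W$, with $m$ uniformly bounded, such that $B_{r}(x_{k+1})\subseteq B_{2r}(x_{k})$. By (C),
$$\inf_{B_{r}(x_{k+1})}(-u)\leq C\fint_{B_{2r}(x_{k})}(-u)\leq C\Big(\inf_{B_{r}(x_{k})}(-u)+1\Big).$$
Induction on $k$ and a last application of (C) give $\fint_{B_{2r}(p)}(-u)\leq C$. Together with \eqref{half}, this bounds $\ell$.
\end{proof}

\subsection{Higher derivatives and existence}
Let $\gamma_{s}$ denote the flow of $Y$. If $u$ solves \eqref{MA}, then $v:=\gamma_{s}^{*}u$ solves
\begin{equation}\label{flow}
\partial_{s}v=\log\frac{(\gamma_{s}^{*}\omega+\ddb v)^{n}}{(\gamma_{s}^{*}\omega)^{n}}-\gamma_{s}^{*}G.
\end{equation}
On a coordinate ball $B$, we may thus apply Lemma \ref{regularity} with $\kappa$ a potential of $\gamma_{s}^{*}\omega$. This bounds all derivatives of $u$ on $\frac{1}{2}B$ in terms of the constant of Proposition \ref{key} and the restriction of $(\omega,\,Y,\,G)$ to $\bigcup_{s\in[-1,\,0]}\gamma_{s}(B)$.

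The following existence result goes back to Zhu \cite{Zhu}. It is a quick consequence of these estimates.

\begin{corollary}\label{exist}
Suppose that $\omega$ and $G$ are invariant under a compact torus of automorphisms of $N$ whose Lie algebra contains $JY$, that $2Y$ is the gradient of a function $f$, and that $\int_{N}(e^{G}-1)e^{-f}\omega^{n}=0$. Then \eqref{MA} has a smooth invariant solution.
\end{corollary}

\begin{proof}
The functions $G_{t}:=\log(1-t+te^{G})$, $t\in[0,\,1]$, satisfy the same hypotheses as $G$. The set of $t$ for which \eqref{MA} with data $G_{t}$ has a smooth invariant solution contains $0$, and it is closed by the estimates above. It remains to show that it is open.

If $u$ is invariant, then $2Y$ is the $\sigma$-gradient of $f+Yu$. So $L=\Delta_{\sigma}-Y$ is self-adjoint with respect to the measure $e^{-f-Yu}\sigma^{n}$, and its kernel consists of the constants. This has two consequences. First, $\int_{N}e^{-f-Yu}\sigma^{n}$ is independent of $u$, since its variation is $\int_{N}(L\dot{u})\,e^{-f-Yu}\sigma^{n}=0$. Second, the map
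$$C^{3,\,\alpha}\times\R\ni(u,\,c)\mapsto\log(\sigma^{n}/\omega^{n})-Yu-c\in C^{1,\,\alpha}$$
on invariant functions has surjective derivative $(\dot{u},\,\dot{c})\mapsto L\dot{u}-\dot{c}$. By the implicit function theorem and elliptic regularity, a solution at $t_{0}$ yields, for $t$ near $t_{0}$, a smooth invariant solution of $e^{-f-Yu}\sigma^{n}=e^{c+G_{t}-f}\omega^{n}$. Integrating over $N$ shows that $c=0$.
\end{proof}

\section{Proof of Theorem \ref{main}(v): Compact approximation and decay}\label{sec-v}

We return to the notation of Section \ref{sec-setup}. The flow $\gamma_{s}$ of $Y$ acts on $\overline{M}$, and $\gamma_{s}^{*}\tau=\tau+s$.

\subsection{Reduction to compactly supported data}
Let $c_{0}$ be the value of $F$ at infinity. Using Lemma \ref{glue}, define
$$\Phi:=\phi_{c_{0}}-\phi_{0},\qquad\omega':=\omega+\ddb\Phi>0,\qquad f':=f+Y\Phi,\qquad G:=F+Y\Phi-\log\frac{(\omega')^{n}}{\omega^{n}}.$$
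Fix $R_{0}$ so large that on $\{\tau\geq R_{0}\}$ we have $\Phi=-c_{0}\tau$, $F=c_{0}$, $f=e^{\tau}-1$, and $\omega'=\omega=\nu^{*}\widehat{\omega}$. Then $G$ is supported in $W:=M_{R_{0}}$, and $\psi=\Phi+u$ solves \eqref{start} if and only if
\begin{equation}\label{reduced}
(\omega'+\ddb u)^{n}=e^{G+Yu}(\omega')^{n}.
\end{equation}
The functions $f=\langle b,\,\nabla\phi_{0}\rangle$ and $f'=\langle b,\,\nabla\phi_{c_{0}}\rangle$ are proper, so $e^{-f}\omega^{n}$ and $e^{-f'}(\omega')^{n}$ have the same mass by Lemma \ref{moment}. Since $e^{G-f'}(\omega')^{n}=e^{F-f}\omega^{n}$, the normalisation of $F$ gives
\begin{equation}\label{balance}
\int_{W}(e^{G}-1)e^{-f'}(\omega')^{n}=0.
\end{equation}

\subsection{Closing off the end}

\begin{lemma}\label{cap}
For all large $R$, there is a $T$-invariant K\"ahler form $\omega_{R}$ on $\overline{M}$, equal to $\omega'$ on $M_{R}$, such that $|\operatorname{Rm}(\omega_{R})|_{\omega_{R}}+|\Lie_{Y}\omega_{R}|_{\omega_{R}}$ is bounded independently of $R$.
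\end{lemma}

\begin{proof}
The set $Z:=\{-1\leq\tau\leq\infty\}\subset\overline{M}$ is the product of a closed disc with $D$. Let $\alpha$ be a rotation-invariant area form on the disc that equals $\omega_{C}$ where $\tau\leq0$. Let $\chi:\R\to[0,\,1]$ be smooth, equal to $1$ on $(-\infty,\,0]$ and to $0$ on $[1,\,\infty)$. Set
$$\eta:=\omega_{D}+\ddb(\chi(\tau)h),\qquad\Omega_{R}:=e^{R}\alpha+\eta.$$
These are smooth closed invariant $(1,\,1)$-forms on $Z$. The restriction of $\eta$ to each fibre $D_{z}$ is a convex combination of the restrictions of $\omega_{D}$ and $\nu^{*}\omega_{D}$, hence is positive.

Take product holomorphic coordinates centred at a point of $Z$, and dilate the coordinate on the disc by $e^{R/2}$. In the new coordinates, as $R\to\infty$, the form $\Omega_{R}$ converges smoothly on a ball of fixed size to the product of a flat metric with the restriction of $\eta$ to the central fibre. As $Z$ is compact, the convergence is uniform in the centre. So for large $R$, $\Omega_{R}$ is K\"ahler, has uniformly bounded curvature, and is uniformly equivalent to $e^{R}\alpha+\omega_{D}$. Moreover, $\Lie_{Y}\alpha$ is a bounded multiple of $\alpha$ because $Y$ projects to the disc, and $\Lie_{Y}\eta$ does not depend on $R$. Hence $|\Lie_{Y}\Omega_{R}|_{\Omega_{R}}\leq C$.

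The map $\gamma_{-R}$ preserves $Y$ and sends $\{\tau\geq R-1\}$ onto $Z$. By \eqref{Y}, on $\{R-1\leq\tau\leq R\}$ we have
$$\gamma_{-R}^{*}\Omega_{R}=\gamma_{-R}^{*}\left(e^{R}\omega_{C}+\nu^{*}\omega_{D}\right)=\omega_{C}+\nu^{*}\omega_{D}=\omega'.$$
We may therefore define $\omega_{R}$ to be $\omega'$ on $M_{R}$ and $\gamma_{-R}^{*}\Omega_{R}$ on $\{\tau\geq R-1\}$. The bounds also hold on $M_{R}$, because outside $W$ the metric $\omega'$ is locally the product of a flat metric with $\omega_{D}$, and $\Lie_{Y}\omega'=\omega_{C}$.
\end{proof}

\begin{prop}\label{bounded}
Equation \eqref{reduced} has a bounded $T$-invariant solution $u\in C^{\infty}(M)$ with $C^{-1}\omega'\leq\omega'+\ddb u\leq C\omega'$.
\end{prop}

\begin{proof}
Extend $G$ by zero to $\overline{M}$. As $\overline{M}$ is simply connected, $X$ is the $\omega_{R}$-gradient of a function $f_{R}$, which we can take to equal $f'$ on the connected set $M_{R}$. Then \eqref{balance} says that $\int_{\overline{M}}(e^{G}-1)e^{-f_{R}}\omega_{R}^{n}=0$. By Corollary \ref{exist}, equation \eqref{MA} on $(\overline{M},\,\omega_{R})$ has a $T$-invariant solution $u_{R}$.

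Apply Proposition \ref{key} with $U:=\{\tau<R_{0}+1\}$. By Lemma \ref{cap}, its constant is independent of $R$. By \eqref{flow} and Lemma \ref{regularity}, every derivative of $u_{R}$ is then bounded on each compact subset of $M$, uniformly for large $R$. A subsequence converges locally smoothly to the desired solution.
\end{proof}

\subsection{Decay at infinity}
Let $u$ be as in Proposition \ref{bounded}. By $T$-invariance, $u\circ\nu^{-1}$ is single-valued and independent of $\arg z$. We may thus view it as a function $u(\tau,\,p)$ on the cylinder $[R_{0},\,\infty)\times D$, on which $Y$ acts as $\partial_{\tau}$. We denote $\partial_{\tau}$ by a dot. For a function $w$ on the cylinder, we write $w=O_{\infty}(e^{-\delta\tau})$ if $w$ and each of its derivatives with respect to the product metric are $O(e^{-\delta\tau})$ as $\tau\to\infty$.

\begin{prop}\label{decay}
There is a constant $u_{\infty}$ such that $u-u_{\infty}=O_{\infty}(e^{-\beta\tau/2})$ for all $\beta\in(0,\,\lambda^{D})$.
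\end{prop}

\begin{proof}
In the local coordinate $\zeta:=z^{\lambda}/\sqrt{2}$, we have $|\zeta|^{2}=e^{\tau}$ and $\widehat{\omega}=i\,d\zeta\wedge d\bar{\zeta}+\omega_{D}$, and the flow of $Y$ is $\zeta\mapsto e^{s/2}\zeta$. So $u(\log|\zeta|^{2},\,p)$ solves
\begin{equation}\label{end}
(\widehat{\omega}+\ddb u)^{n}=e^{\dot{u}}\,\widehat{\omega}^{n}\qquad\textrm{on $\{\zeta\in\C\,|\,|\zeta|^{2}>e^{R_{0}}\}\times D$}.
\end{equation}
Apply Lemma \ref{regularity} to $v=u(s+\log|\zeta|^{2},\,p)$ on balls of a fixed size centred at points $(\zeta_{0},\,p_{0})$ with $|\zeta_{0}|$ large. Here $H=0$ and $\kappa=e^{s}|\zeta-\zeta_{0}|^{2}+\kappa_{D}$, with $\kappa_{D}$ a local potential of $\omega_{D}$. Up to translation these data do not depend on $\zeta_{0}$, and $s$-derivatives of $v$ are $\tau$-derivatives of $u$. Hence
\begin{equation}\label{smooth}
u=O_{\infty}(1).
\end{equation}

On $D$, set $\sigma_{\tau}:=\omega_{D}+\ddb(u(\tau,\,\cdot))$ and $V:=\sigma_{\tau}^{n-1}/\omega_{D}^{n-1}$. The forms $\sigma_{\tau}$ are restrictions of $\widehat{\omega}+\ddb u$ to fibres, so they are uniformly equivalent to $\omega_{D}$. Computing the determinant in \eqref{end} by blocks gives
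$$e^{\dot{u}}=V\left(1+e^{-\tau}\left(\ddot{u}-|\partial_{D}\dot{u}|^{2}_{\sigma_{\tau}}\right)\right),$$
where $|\partial_{D}w|^{2}_{\sigma_{\tau}}:=\tr_{\sigma_{\tau}}(i\partial_{D}w\wedge\bar{\partial}_{D}w)$. By \eqref{smooth}, this means that
\begin{equation}\label{cao}
\dot{u}=\log V+\varepsilon,\qquad\varepsilon=O_{\infty}(e^{-\tau}).
\end{equation}
We also note that $\lambda^{D}\leq2$. Indeed, differentiating \eqref{KE} shows that the non-constant function $w=\partial_{\xi_{2}}\phi_{D}\in C^{\infty}(D)$ satisfies $\Delta_{\omega_{D}}w=-w$.

\begin{claim}\label{energy}
If $\Lambda\geq1$ and $\sigma_{\tau}\leq\Lambda\omega_{D}$ for all large $\tau$, then $\dot{u}=O_{\infty}(e^{-\beta\tau/2})$ for all $\beta\in(0,\,\lambda^{D}/\Lambda)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{energy}]
Let $E(\tau):=\int_{D}(V-1)^{2}\,\omega_{D}^{n-1}$. Using $\dot{V}=V\Delta_{\sigma_{\tau}}\dot{u}$ and \eqref{cao}, and integrating by parts, we find that
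\begin{align*}
\dot{E}&=2\int_{D}(V-1)\,\Delta_{\sigma_{\tau}}(\log V+\varepsilon)\,\sigma_{\tau}^{n-1}\\
&\leq-2\int_{D}|\partial_{D}V|^{2}_{\sigma_{\tau}}\,\omega_{D}^{n-1}+Ce^{-\tau}\sqrt{E}
\leq-\frac{\lambda^{D}}{\Lambda}E+Ce^{-\tau}\sqrt{E}.
\end{align*}
The last step is the Poincar\'e inequality on $(D,\,\omega_{D})$ for $V-1$, which has mean zero because $\sigma_{\tau}$ and $\omega_{D}$ are cohomologous. By Young's inequality, $\dot{E}\leq-\beta E+C_{\beta}e^{-2\tau}$. As $\beta<2$, it follows that $E=O(e^{-\beta\tau})$. So $\|\dot{u}\|_{L^{2}(D)}=O(e^{-\beta\tau/2})$ by \eqref{cao}.

For every $k$ and every $\delta\in(0,\,1)$, there is an $m$ for which the interpolation inequality $\|\dot{u}\|_{C^{k}}\leq C\|\dot{u}\|_{L^{2}}^{1-\delta}\|\dot{u}\|_{C^{m}}^{\delta}$ holds on $[\tau,\,\tau+1]\times D$. The last factor is bounded by \eqref{smooth}. Since $\delta$ is arbitrary and the range of $\beta$ is open, the claim follows.
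\end{proof}

The hypothesis of the claim holds for some $\Lambda$. Hence $u(\tau,\,\cdot)$ converges in $C^{\infty}(D)$ to a function $u_{\infty}$, and $V\to1$ by \eqref{cao}. So $\omega_{D}+\ddb u_{\infty}$ is a K\"ahler form with the same volume form as $\omega_{D}$. The arithmetic-geometric mean inequality gives $\Delta_{\omega_{D}}u_{\infty}\geq0$, and so $u_{\infty}$ is constant. Therefore $\sigma_{\tau}\to\omega_{D}$, and the claim applies with every $\Lambda>1$. Integrating $\dot{u}$ from $\tau$ to $\infty$ completes the proof.
\end{proof}

\subsection{Conclusion of the proof}
Set $\psi:=\Phi+u+c$, where $c\in\R$ is chosen so that $\int_{M}\psi\,e^{-f}\omega^{n}=0$. The integral converges because $\Phi+u=O(\log f)$ at infinity. By Proposition \ref{bounded}, $\psi$ is a smooth $T$-invariant solution of \eqref{start} with $\omega+\ddb\psi>0$. For large $\tau$ we have $\log f=\tau+\log(1-e^{-\tau})$, so that
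$$\psi=-c_{0}\log f+(u_{\infty}+c)+\vartheta,\qquad\vartheta:=u-u_{\infty}+c_{0}\log(1-e^{-\tau}).$$
Extend $\vartheta$ to $M$ by means of a cut-off function. Let $\beta\in(0,\,\lambda^{D})$. Since $\lambda^{D}\leq2$, Proposition \ref{decay} gives $\vartheta=O_{\infty}(e^{-\beta\tau/2})$.

On the end, $\Lie_{X}$ acts on functions as $2\partial_{\tau}$, and $\omega$ is locally the product metric $i\,d\zeta\wedge d\bar{\zeta}+\omega_{D}$. All derivatives of $\tau=\log|\zeta|^{2}$ in $\zeta$ and $\bar{\zeta}$ of positive order are bounded on $\{|\zeta|\geq1\}$. The chain rule therefore yields
$$|\nabla^{i}\Lie_{X}^{(j)}\vartheta|_{\omega}=O(e^{-\beta\tau/2})=O(f^{-\frac{\beta}{2}})\qquad\textrm{for all $i,\,j\geq0$}.$$
This proves Theorem \ref{main}(v).\qed

\begin{thebibliography}{BCCD24}

\bibitem[BCD25]{BCD} I.~Babu, R.~J.~Conlon, and A.~Deruelle, \emph{An Aubin continuity path for asymptotically conical toric shrinking gradient K\"ahler-Ricci solitons: openness and a solution for $t=0$}, arXiv:2512.18137 (2025).

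\bibitem[BCCD24]{BCCD} R.~Bamler, C.~Cifarelli, R.~J.~Conlon, and A.~Deruelle, \emph{A new complete two-dimensional shrinking gradient K\"ahler-Ricci soliton}, Geom. Funct. Anal. \textbf{34} (2024), 377--392.

\bibitem[Cao85]{Cao} H.-D.~Cao, \emph{Deformation of K\"ahler metrics to K\"ahler-Einstein metrics on compact K\"ahler manifolds}, Invent. Math. \textbf{81} (1985), 359--372.

\bibitem[CZ10]{CZ} H.-D.~Cao and D.~Zhou, \emph{On complete gradient shrinking Ricci solitons}, J. Differential Geom. \textbf{85} (2010), 175--185.

\bibitem[Cif22]{Cif} C.~Cifarelli, \emph{Uniqueness of shrinking gradient K\"ahler-Ricci solitons on non-compact toric manifolds}, J. Lond. Math. Soc. (2) \textbf{106} (2022), 3746--3791.

\bibitem[CCD22]{CCD22} C.~Cifarelli, R.~J.~Conlon, and A.~Deruelle, \emph{An Aubin continuity path for shrinking gradient K\"ahler-Ricci solitons}, arXiv:2205.08482 (2022).

\bibitem[CCD26]{CCD26} C.~Cifarelli, R.~J.~Conlon, and A.~Deruelle, \emph{Properness of the Ding functional implies the existence of a shrinker on a resolution of a K\"ahler cone}, arXiv:2612.15696 (2026).

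\bibitem[GT01]{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic partial differential equations of second order}, Classics in Mathematics, Springer, Berlin, 2001.

\bibitem[Kry82]{Kry} N.~V.~Krylov, \emph{Boundedly inhomogeneous elliptic and parabolic equations}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{46} (1982), 487--523.

\bibitem[SW13]{SW} J.~Song and B.~Weinkove, \emph{An introduction to the K\"ahler-Ricci flow}, in Lecture Notes in Math., vol.~2086, Springer, Cham, 2013, pp.~89--188.

\bibitem[Sz\'e14]{Sze} G.~Sz\'ekelyhidi, \emph{An introduction to extremal K\"ahler metrics}, Graduate Studies in Mathematics, vol.~152, Amer. Math. Soc., Providence, RI, 2014.

\bibitem[WZ26]{WZ26} F.~Wang and X.~Zhu, \emph{Singular K\"ahler-Ricci solitons and complete gradient shrinking K\"ahler-Ricci solitons on non-compact manifolds}, arXiv:2611.21051 (2026).

\bibitem[Wan92]{LW} L.~Wang, \emph{On the regularity theory of fully nonlinear parabolic equations: II}, Comm. Pure Appl. Math. \textbf{45} (1992), 141--178.

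\bibitem[WZ04]{WZ04} X.-J.~Wang and X.~Zhu, \emph{K\"ahler-Ricci solitons on toric manifolds with positive first Chern class}, Adv. Math. \textbf{188} (2004), 87--103.

\bibitem[Wan12]{YW} Y.~Wang, \emph{On the $C^{2,\alpha}$ regularity of the complex Monge-Amp\`ere equations}, Math. Res. Lett. \textbf{19} (2012), 939--946.

\bibitem[Wei04]{Wei} B.~Weinkove, \emph{Convergence of the $J$-flow on K\"ahler surfaces}, Comm. Anal. Geom. \textbf{12} (2004), 949--965.

\bibitem[Yau78]{Yau} S.-T.~Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation. I}, Comm. Pure Appl. Math. \textbf{31} (1978), 339--411.

\bibitem[Zhu00]{Zhu} X.~Zhu, \emph{K\"ahler-Ricci soliton typed equations on compact complex manifolds with $C_{1}(M)>0$}, J. Geom. Anal. \textbf{10} (2000), 759--774.

\end{thebibliography}

\end{document}
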